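\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Bayesian Elicitation with Many Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A receiver can commit to a noisy view of a sender's message, but not to her response. With two actions, such opacity design is known to be worth as much as commitment to actions. For every decision problem with finitely many states and a compact action set, we determine exactly which pairs of opacity and commitment payoffs arise as the sender varies. The two coincide whenever commitment yields at least what a fully informed receiver could earn while forgoing one action. Below that threshold, every pair not ruled out by the trivial bounds occurs. With $n$ actions and nonnegative payoffs, opacity design secures a fraction $1/(n-1)$ of the commitment payoff, and this is sharp even for cheap talk.
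\end{abstract}

\noindent\textbf{\textit{JEL Classifications:}} C72; D82; D83

\section{Introduction}

A decision-maker (the receiver) has to act without knowing the state, and the one person who knows it (the sender) has interests of his own. He chooses a message, possibly a costly one. She can try to make that choice informative by tying her hands in one of two ways. She might commit to how she will act after each message. Or she might commit only to what she will see, by having the message garbled before it reaches her, and then act as she pleases. \citet{whit} calls the second instrument \emph{opacity design} and proves that it is worth as much as the first when the receiver has two actions. He also shows by example that the equivalence can break down with three.

What replaces the equivalence when there are more than two actions? When it fails, how much can the receiver lose?

A small game suggests the answers. There are three equally likely states, $1$, $2$ and $3$. The receiver earns $1$ if she names the state and $0$ otherwise. The sender earns $1$ if she names state $3$ and $0$ otherwise. He may stay silent for free or speak. Speaking costs a small $\eps>0$ in state $2$ and is prohibitively expensive in the other states.

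With commitment, the receiver names state $1$ after silence. After speech she names state $3$ with probability $\eps$, which covers the sender's cost, and state $2$ otherwise. She earns $(2-\eps)/3$. Opacity design does nothing for her. If the sender ever speaks, the recommendation to name state $3$ must be more likely in state $2$ than in state $3$, so she disobeys it. Her payoff stays at $1/3$. Yet this is essentially as bad as things can get. Whatever the sender's messages and preferences, if commitment yields at least $2/3$ in this decision problem, then opacity design matches it.

Our main result, Theorem \ref{main}, shows that every decision problem has such a threshold and that it is the only restriction. Let $N$ and $F$ be the receiver's payoffs with no information and with full information. Let $D$ be the most she can earn with full information if she must leave one action unused. As the sender varies, the pair consisting of the opacity design payoff and the commitment payoff ranges over exactly the set
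\[
\{(v,c): N\le v\le c<D\}\ \cup\ \{(v,v): N\le v\le F\}.
\]
With two actions $D=N$, the first set is empty, and we recover Whitmeyer's result. In general, the supremum of the receiver's loss is $D-N$. The argument that no other pair occurs is short. The work lies in building, for an arbitrary decision problem, a single sender who delivers any prescribed pair.

We then derive bounds that hold across decision problems. With $n$ actions and nonnegative payoffs, opacity design secures at least $1/(n-1)$ of the commitment payoff (Proposition \ref{ratio}). Public information acquired before the game leaves the receiver at least $1/(n-1)$ of her opacity design payoff (Proposition \ref{learn}). Both constants are optimal for every $n$.

\subsection{Discussion of Assumptions and Relevance}

\subsubsection{Letting the Sender Vary}
The two-action result is useful because it asks nothing of the sender. An employer who screens applicants through an intermediary knows her own payoffs, but may know little about what the applicants want or what their credentials cost them. We keep this feature, and find everything that the receiver's decision problem alone implies about the two payoffs.

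\subsubsection{Equilibrium Selection}
As in \citet{whit}, the receiver does not care about the message itself, and her preferred equilibrium is selected under both forms of commitment. The failures of opacity design that we construct are therefore failures in every equilibrium, including those in which the sender mixes.

\subsection{Related Work}

The closest paper is \citet{whit}, from which we take the model. His proof rests on the observation that a receiver with two actions who disobeys a recommendation ends up using only one. Proposition \ref{threshold} extends that observation. \citet{agt} use the same reduction of obedience in binary-action cheap talk. The obedience formulation goes back to \citet{my82}.

Other comparisons of the two forms of commitment fix the players' preferences. \citet{ghps} compare mediation with arbitration in the uniform-quadratic model, and \citet{ball} compares scoring with commitment when the sender can distort his features. In games with evidence and related principal-agent problems, \citet{gr}, \citet{sher}, \citet{hkp}, \citet{bdl} and \citet{ver} give conditions under which commitment has no value even without a garbling. Their conditions restrict the sender's preferences, and our characterization places no restriction on them. \citet{con} studies the value of partial commitment in normal-form games.

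\citet{cd} and \citet{wz} ask when mediation attains the \emph{sender's} commitment payoff, with cheap talk and with evidence respectively. In Lemma \ref{cap} we average the sender's incentive constraints over states. This is a familiar device, related to the zero-correlation condition of \citet{cd}.

\section{The Model}

The state $\theta$ lies in a finite set $\Theta$ and has a full-support prior $\mu$. The receiver's actions form a compact metric space $(A,d)$ with at least two elements, and her payoff $u\colon A\times\Theta\to\mathbb R$ is continuous. We call $(\Theta,\mu,A,u)$ the \textbf{Decision Problem}. A \textbf{Sender} consists of a finite message set $M$ and a continuous payoff $u_S\colon A\times M\times\Theta\to\mathbb R$. He observes $\theta$, his type, and sends $m$ with probability $\sigma(m|\theta)$.

\subsection{Opacity Design}

Following \citet{whit}, we work with signals that recommend actions. A signal $\pi$ assigns a lottery $\pi_m\in\Delta(A)$ to each message, and we write $\pi_m(f)=\int f\,d\pi_m$. A pair $(\sigma,\pi)$ induces the action distribution $x_\theta=\sum_m\sigma(m|\theta)\pi_m$ in state $\theta$. Its \emph{payoff} is the receiver's expected utility when she follows the recommendations.

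The pair is \emph{incentive compatible} if each type $\theta$ sends only messages that maximize $\pi_m(u_S(\cdot,m,\theta))$. It is \emph{obedient} if, with probability one, the recommended action is optimal for the receiver conditional on the recommendation.\footnote{One may also require that recommendations of probability zero be optimal at some belief. This can matter only when the commitment payoff equals $D$ exactly. Above $D$ every action is recommended with positive probability, and the optimal obedient signals in our constructions need no off-path recommendations.}

The \textbf{Commitment Payoff} $C$ is the largest payoff of an incentive compatible pair. It is attained, by compactness. The \textbf{Opacity Design Payoff} $V$ is the supremum over pairs that are also obedient. Let
\[
N(b)=\E\,u(b,\theta),\qquad N=\max_{b\in A}N(b),\qquad F=\E\max_{b\in A}u(b,\theta).
\]
An action with $N(b)=N$ is \emph{prior-optimal}. Always recommending such an action is obedient, so $N\le V\le C\le F$.

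\begin{definition}
The \textbf{Leave-One-Out Payoff} is
\[
D=\max\bigl\{\E\,u(\beta(\theta),\theta)\ :\ \beta\colon\Theta\to A\text{ is not onto}\bigr\}.
\]
\end{definition}

For finite $A$, this is $\max_a\E\max_{b\ne a}u(b,\theta)$. We always have $N\le D\le F$. If $|A|=2$ then $D=N$, and if $|A|>|\Theta|$ then $D=F$.

\section{Opacity Design Versus Commitment}

We first show that a sufficiently valuable rule enforces itself.

\begin{proposition}\label{threshold}
Every pair whose payoff is at least $D$ is obedient. Hence $C\le\max\{V,D\}$, and $V=C$ whenever $C\ge D$.
\end{proposition}

\begin{proof}
If $A$ is infinite then $D=F$. A pair with payoff $F$ almost surely recommends an action that is optimal in the realized state, so it is obedient. Let $A$ be finite, and take a pair that is not obedient. Some action $a$ is recommended with positive probability although some $b\neq a$ is then strictly better. Playing $b$ in place of $a$, and obeying otherwise, strictly raises the receiver's payoff. The new rule never uses $a$, so it earns at most $D$.
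\end{proof}

Our main result is that nothing more can be said.

\begin{theorem}[The Attainable Payoffs]\label{main}
Fix any decision problem. There is a sender with $V=v$ and $C=c$ if and only if
\[
N\le v\le c<D\qquad\text{or}\qquad N\le v=c\le F.
\]
\end{theorem}

The proof is in Appendix \ref{mainproof}. Its idea is to use the action $a$ that is left out in the definition of $D$ as a currency. The sender speaks only if he is paid with a small probability of $a$, which costs a committed receiver almost nothing. His costs are ordered so that he speaks first in the states where $a$ is worst for her. A payment then tells her that $a$ is a mistake.

This is not enough if $a$ is prior-optimal, because she could credibly pay every type. We therefore make payment necessary only on a largest set of states on which $a$ is a mistake. If those types are paid, she disobeys $a$. If they are not, they pool with other types and she disobeys a different recommendation. Finally, a second group of messages gives her exactly $v$. These messages become nearly uninformative as soon as the first group is used, so the two groups cannot be combined.

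The theorem identifies the exact scope of the two-action result.

\begin{corollary}\label{iff}
In any decision problem, the supremum of $C-V$ over senders is $D-N$. Opacity design equals commitment for every sender if and only if $|A|=2$ or some action is optimal in every state.
\end{corollary}

\begin{proof}
The first claim is immediate from Theorem \ref{main}. Each of the two conditions gives $D=N$. Conversely, let $|A|\ge3$ and $D=N$, and let $a^*$ be prior-optimal. For any $b$, the rule that picks the better of $a^*$ and $b$ in each state is not onto, so it earns at most $N$. Thus $b$ is never better than $a^*$.
\end{proof}

The threshold also gives a primitive condition for equality with any number of actions.

\begin{corollary}
Let $F>N$ and $M=\Theta$. Suppose that the sender's payoff is an arbitrary continuous function of the action and the state with values in $[0,1]$, less a lying cost that is zero if $m=\theta$ and at least $\kappa=(D-N)/(F-N)$ otherwise. Then $V=C$.
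\end{corollary}

\begin{proof}
Let the receiver best respond to the reported state with probability $\kappa$, and take a fixed prior-optimal action otherwise. A lie gains at most $\kappa$, so truth-telling is incentive compatible. Hence $C\ge N+\kappa(F-N)=D$.
\end{proof}

\subsection{Multiple Senders}

Proposition \ref{threshold} involves only the joint distribution of the state and the recommendation. It therefore applies with any number of senders, and additional senders can be made irrelevant by giving each a single message. So the set in Theorem \ref{main} is also the attainable set for any fixed number of senders. The inequality $C\le\max\{V,D\}$ holds for infinite message sets as well, with $C$ read as a supremum.

\section{A ``Name-the-State'' Game}\label{name}

How large can the gap be across all decision problems of a given size? It turns out that the worst case already arises in cheap talk, where $u_S$ does not depend on the message and the comparison is between mediation and arbitration.

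\begin{proposition}\label{ratio}
Let $A$ be finite and $r=\min\{|A|-1,|\Theta|,|M|\}$. If $u\ge0$, then $V\ge C/r$. If $u$ takes values in $[0,1]$, then $C-V\le1-1/r$. For all values of $|A|$, $|\Theta|$ and $|M|$, neither bound can be improved, even among cheap-talk games.
\end{proposition}

The game that shows sharpness has $r$ equally likely states, and the receiver earns $1$ if she names the state and $0$ otherwise. The sender's payoff when she names $i$ in state $j$ is
\[
u_S(i,j)=4ij-\one\{i=j\}.
\]
She has one further action, which gives her $0$ and gives him a large prize $L$. A committed receiver awards the prize with small probabilities that fall with the report, and learns the state. A receiver who can only design the signal never awards it, and can do no better than guess. The details are in Appendix \ref{ratioproof}.

\section{The Value of \textit{ex ante} Learning}

Fix the sender, and regard $V$, $C$ and $D$ as functions of the prior, discarding states of probability zero. Suppose that a public signal $y$ moves the prior from $\mu$ to $\mu_y$ before the game. \citet{whit} shows that $C$ is convex, and concludes that with two actions such a signal cannot hurt the receiver. The general statement is as follows.

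\begin{proposition}\label{learn}
The function $\max\{V,D\}$ is convex in the prior. If $|A|=n$ and $u\ge0$, then every public signal satisfies
\[
\E\,V(\mu_y)\ \ge\ \frac{V(\mu)}{n-1}.
\]
For every $n$, the constant cannot be improved.
\end{proposition}

With two actions $\max\{V,D\}=V$, and both statements say that information is weakly beneficial. In the example that shows sharpness (Appendix \ref{learnproof}), the signal moves the receiver's beliefs about her own payoffs by an arbitrarily small amount. That is enough to destroy the credibility of the action with which she pays the sender.

\section{Discussion}

Opacity design replaces commitment when the receiver does so well that she could not give up any action without loss. Two actions are special because giving up one of them is the same as ignoring the sender. Below the leave-one-out payoff, the commitment payoff says nothing about the opacity design payoff beyond $N\le V\le C$. In particular, when there are more actions than states, the gap can approach the whole value of information, $F-N$.

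Sharper conclusions must therefore use information about the sender. The senders in Theorem \ref{main} have message costs that may depend on the action taken. Proposition \ref{ratio} shows that restricting to cheap talk does not improve the bounds across decision problems. We do not determine the attainable set for a fixed decision problem under that restriction.

\appendix

\section{Omitted Proofs}

\subsection{Three Lemmas}

The first lemma constructs senders who give the receiver a prescribed payoff under both forms of commitment. Let $F>N$ and $t\in[0,1]$. Fix a prior-optimal action $a^*$ and a rule $\beta^*$ that is optimal in every state. Put $M_0=\beta^*(\Theta)$ and $y_m=(1-t)\delta_{a^*}+t\delta_m$ for $m\in M_0$. Define
\[
\psi(b,\theta)=u(b,\theta)-u(a^*,\theta),\qquad \psi^*(\theta)=\max_b\psi(b,\theta),\qquad \gamma(b)=\frac{N-N(b)}{F-N(b)},
\]
and $\phi(b,\theta)=(1-\gamma(b))\psi(b,\theta)+\gamma(b)\psi^*(\theta)$. Then $\phi$ is continuous, and
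\[
\psi\le\phi\le\psi^*,\qquad \phi(a^*,\cdot)=0,\qquad \E\,\phi(b,\theta)=0\text{ for every }b.
\]

\begin{lemma}\label{cap}
Let $\zeta>0$, and let $w_m$, $m\in M_0$, be continuous functions on $A$ with $y_m(w_m)$ independent of $m$. The sender with messages $M_0$ and
\[
u_S(b,m,\theta)=w_m(b)+\zeta\,[\,t\phi(m,\theta)-\phi(b,\theta)\,]
\]
has $V=C=N+t(F-N)$. This payoff is attained by an obedient pair with $\pi_m=y_m$.
\end{lemma}

\begin{proof}
Take an incentive compatible pair. Each type weakly prefers his own strategy to drawing a message from the unconditional distribution $\E\,\sigma(\cdot|\theta)$. Average these inequalities over $\theta$. The $w_m$ terms are the same on both sides. The $\phi$ terms vanish under the deviation, because the message and action are then independent of the state. So, under the joint distribution of $(\theta,m,b)$ induced by the pair,
\[
\E\,\psi(b,\theta)\le\E\,\phi(b,\theta)\le t\,\E\,\phi(m,\theta)\le t(F-N).
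\]
Hence $C\le N+t(F-N)$.

If $\pi_m=y_m$, every type obtains $y_m(w_m)$ from message $m$ and so is indifferent among all messages. Let type $\theta$ send $\beta^*(\theta)$. The result is a mixture of the constant recommendation $a^*$ and the recommendation $\beta^*(\theta)$. Both are obedient, so the mixture is too. Its payoff is $N+t(F-N)$.
\end{proof}

The second lemma lets us hit a commitment payoff exactly. Let $W=\max u-\min u$.

\begin{lemma}\label{ivt}
Consider senders indexed by $\lambda\in[\lambda_0,\lambda_1]$, with $\lambda_0>0$ and a common message set. Suppose that the payoff from each message $m$ either does not depend on $\lambda$ or has the form
\[
k_{m\theta}+k'_{m\theta}\,[\,f_m(b)+\lambda\ell_m(b)\,],
\]
where $k_{m\theta},k'_{m\theta}$ are constants and $f_m,\ell_m\ge0$ are continuous functions with a common zero $z_m$. If $C(\lambda_0)\ge c>C(\lambda_1)$, then $C(\lambda)=c$ for some $\lambda$.
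\end{lemma}

\begin{proof}
Incentive compatibility is a closed condition on the compact set of triples $(\lambda,\sigma,\pi)$. So there is a largest $\lambda$ with $C(\lambda)\ge c$, and $\lambda<\lambda_1$. Take a commitment solution at $\lambda$, and let $\lambda'>\lambda$. For each message of the second kind, replace $\pi_m$ by $s_m\pi_m+(1-s_m)\delta_{z_m}$, where
\[
s_m=\frac{\pi_m(f_m+\lambda\ell_m)}{\pi_m(f_m+\lambda'\ell_m)}\in[\lambda/\lambda',1],
\]
with $s_m=1$ if the denominator is zero. At $\lambda'$, every type now obtains from every message what he obtained before at $\lambda$. Thus $c>C(\lambda')\ge C(\lambda)-(1-\lambda/\lambda')W$. Let $\lambda'\downarrow\lambda$.
\end{proof}

The third lemma sorts the states. Suppose that $D>N$, so that $|A|\ge3$ and $|\Theta|\ge2$. Fix a rule $\beta$ that attains $D$ and an action $a\notin\beta(\Theta)$. In each state, $\beta(\theta)$ is optimal in $A\setminus\{a\}$.

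\begin{lemma}\label{sort}
There are actions $b_0,b_1\ne a$, a prior-optimal action $a^*\ne b_1$, and a partition of $\Theta$ into $R$, $Q$ and $T$, of which the last two may be empty, such that $g=u(b_0,\cdot)-u(a,\cdot)$ and $h=u(a,\cdot)-u(b_1,\cdot)$ satisfy:
\begin{enumerate}[label=(\roman*),noitemsep]
\item $\E[g\one_R]>0$;
\item $u(b_1,\theta)=u(\beta(\theta),\theta)$ for all $\theta\in Q$;
\item if $T\neq\emptyset$, then $\E h>0$, and $\E[h\one_B]\ge0$ for every $B\supseteq R\cup Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $a$ is not prior-optimal, let $R=\Theta$, let $b_0=a^*$ be prior-optimal, and let $b_1$ be any third action.

Otherwise let $a^*=a$. Call $B\subseteq\Theta$ \emph{bad} if $\E[(u(b,\theta)-u(a,\theta))\one_B]>0$ for some $b$. The set $\Theta$ is not bad, but some singleton is, since $F>N$. Let $R$ be a bad set of largest cardinality, and let $b_0$ witness this. Then (i) holds.

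If $\beta(\theta_0)$ is not prior-optimal for some $\theta_0\notin R$, take $Q=\{\theta_0\}$ and $b_1=\beta(\theta_0)$. Then (ii) holds and $\E h>0$. The rest of (iii) holds because no strict superset of $R$ is bad.

If there is no such $\theta_0$, take $Q=\Theta\setminus R$ and any $b_1\in\beta(Q)$. Only (ii) needs checking, and only when $|Q|\ge2$. In that event every prior-optimal action $b$ has the same payoffs as $a$. Otherwise $u(b,\cdot)-u(a,\cdot)$, which has mean zero, would be negative in some state, and deleting that state from $\Theta$ would leave a bad set larger than $R$. All actions in $\beta(Q)$ are prior-optimal, so (ii) follows.
\end{proof}

\subsection{Theorem \ref{main} Proof}\label{mainproof}

Necessity follows from Proposition \ref{threshold}. If $F=N$, any sender proves sufficiency. If $F>N$, Lemma \ref{cap} with $w_m=0$ gives every pair with $v=c$. It remains to treat $N\le v<c<D$. We use the objects of Lemma \ref{sort}.

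\paragraph{Notation.}
Choose $\eps\in(0,1/4)$ with $D-3\eps W>c$, and let
\[
\xi_\theta=3\eps\delta_a+(1-3\eps)\delta_{\beta(\theta)}.
\]
Choose distinct numbers $\eta_\theta\in[1-2\eps,1-\eps]$ such that $\eta_\theta<\eta_{\theta'}$ implies $g(\theta)\le g(\theta')$. A function on $R$ is \emph{increasing} if it is nondecreasing in $\eta_\theta$. With $\bar g=\E[g\,|\,R]>0$, Chebyshev's sum inequality gives
\begin{equation}\label{cheb}
\E[\alpha g\one_R]\ge\bar g\,\E[\alpha\one_R]\qquad\text{for every increasing }\alpha.
\end{equation}

The constructions name only finitely many actions, including those in the ranges of $\beta$ and $\beta^*$. For a named action $e$, let
\[
\chi_e(b)=\max\{0,1-Kd(b,e)\}.
\]
The constant $K$ is chosen last. It is large enough that these functions have disjoint supports for distinct named actions. If $A$ is finite, $\chi_e$ can be read as the indicator of $e$. Terms written $o(1)$ tend to zero as $K\to\infty$, uniformly in the pair $(\sigma,\pi)$ and in the parameter $\lambda$ below. For instance,
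\[
\omega=\max\{|u(b,\theta)-u(b',\theta)|:\theta\in\Theta,\ d(b,b')\le1/K\}=o(1).
\]
A lottery with $\pi_m(1-\chi_e)=o(1)$ gives the receiver $u(e,\theta)+o(1)$ in state $\theta$. If $b$ denotes the recommendation, obedience implies
\begin{equation}\label{ob}
\E\bigl[\chi_e(b)\,(u(e',\theta)-u(b,\theta))\bigr]\le0\qquad\text{for all named }e,e'.
\end{equation}

In each of three cases we construct a family of senders of the form in Lemma \ref{ivt}. We show that, for large $K$, it has $V=v$ for all $\lambda$, $C\ge c$ at the smallest $\lambda$, and $C<c$ at the largest. That lemma then completes the proof. Note that $v\ge N\ge N(b_1)$.

\subsubsection*{Case 1: $v>N(b_1)$}

\paragraph{The sender.}
The \emph{basic} messages are those of Lemma \ref{cap}, with
\[
t=\frac{v-N}{F-N},\qquad \zeta=\frac1K,\qquad w_m=\frac{K(1-\chi_{b_1})}{1-y_m(\{b_1\})}.
\]
Since $a^*\ne b_1$ and $t<1$, the denominator is positive and $y_m(w_m)=K$. The payoff from a basic message differs from $w_m$ by at most $\rho=2\max|\phi|/K=o(1)$.

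We add \emph{special} messages. A special message $m$ pays $\eta_\theta-\lambda\ell_m(b)$ to each type $\theta$ to whom it is \emph{open}, and $-1$ to all other types. Here $\lambda\in[1,K]$. Call the sets $\{\theta\in R:\eta_\theta\ge s\}$, $s\in\mathbb R$, \emph{upper sets}, and let
\[
c_0=\max_{B\text{ an upper set}}\E\bigl[u(a,\theta)\one_B+u(b_1,\theta)\one_{\Theta\setminus B}\bigr],
\]
with maximizer $B_0$. We use one of two designs.
\begin{enumerate}[label=(\Alph*)]
\item If $c>c_0$, there is a message $m_\theta$ for each $\theta\in R\cup T$. For $\theta\in R$ it is open to all of $R$ and has $\ell_{m_\theta}=1-\chi_a$. For $\theta\in T$ it is open to $\theta$ alone and has $\ell_{m_\theta}=1-\chi_{b_1}+K\chi_a$.
\item If $c\le c_0$, there is one special message. It is open to $B_0$ and has $\ell_m=\frac12\chi_a+K(1-\chi_a-\chi_{b_1})$.
\end{enumerate}

\paragraph{Incentive compatible pairs.}
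If no special message is sent, Lemma \ref{cap} bounds the payoff by $v$. The obedient pair of that lemma gives every type $K>1$, so it remains incentive compatible when we assign $\delta_{a^*}$ to the special messages. Thus $V\ge v$.

Call an incentive compatible pair \emph{active} if some special message is sent with positive probability, and fix such a pair. Basic messages pay at least $-\rho>-1$, so a special message is sent only by types to whom it is open. Such a type earns at most $1-\eps$. Comparing his special message with the basic ones gives, for large $K$,
\begin{align}
\pi_m(1-\chi_{b_1})&\le1/K&&\text{for every basic }m,\label{basic}\\
\lambda\,\pi_m(\ell_m)&\le1-\eps/2&&\text{for every special }m\text{ that is sent.}\label{special}
\end{align}

Let $\alpha_\theta$ be the probability that type $\theta$ sends a special message. Then $\alpha$ is increasing on $R$. Indeed, suppose that $\theta\in R$ sends a special message and that $\theta'\in R$ has $\eta_{\theta'}>\eta_\theta$. The message is open to $\theta'$ and pays him $\eta_{\theta'}-\eta_\theta$ more, while the two types' payoffs from any basic message differ by at most $2\rho$. So $\alpha_{\theta'}=1$ for large $K$.

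All special messages sent by types in $R$ have the same value $\tau$ of $\pi_m(\chi_a)$. In design (A) this is because these types rank them by that number, and $\tau\ge\eps/2$ by \eqref{special}. In design (B) there is only one such message. If none is sent, set $\tau=1$.

Put $p_\theta=x_\theta(\chi_a)$ and $q_\theta=x_\theta(\chi_{b_1})$. From \eqref{basic} and \eqref{special},
\begin{equation}\label{pq}
\begin{aligned}
p_\theta&=\tau\alpha_\theta+o(1),&\quad q_\theta&\ge1-2p_\theta/\eps-o(1)&\quad&\text{on }R,\\
p_\theta&=o(1),& q_\theta&=1-o(1)&&\text{on }Q,\\
p_\theta&=o(1),& q_\theta&\ge\eps/2-o(1)&&\text{on }T.
\end{aligned}
\end{equation}
To check the bound on $q_\theta$ in the first line, note that in design (A) we have $1-q_\theta\le\alpha_\theta+1/K$ and $p_\theta\ge\alpha_\theta\eps/2$. In design (B), every message that is sent has $\pi_m(1-\chi_{b_1})\le\pi_m(\chi_a)+1/K$.

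\paragraph{The opacity design payoff.}
Suppose that the active pair is obedient. By \eqref{ob} with $(e,e')=(a,b_0)$, we have $\E[pg]\le\omega$. Together with \eqref{cheb} and \eqref{pq}, this gives $p=o(1)$ in every state, and so $q=1-o(1)$ on $R\cup Q$.

If $T=\emptyset$, the payoff is $N(b_1)+o(1)<v$.

If $T\ne\emptyset$, then $q=\eps/2+(1-\eps/2)z+o(1)$ for some $z\colon\Theta\to[0,1]$ that equals $1$ on $R\cup Q$. Such a $z$ is a convex combination of indicators of supersets of $R\cup Q$. Lemma \ref{sort}(iii) therefore gives $\E[qh]\ge(\eps/2)\E h-o(1)$, with $\E h>0$. But \eqref{ob} with $(e,e')=(b_1,a)$ gives $\E[qh]\le\omega$, a contradiction for large $K$.

So no obedient active pair yields more than $v$, and $V=v$ for all $\lambda$.

\paragraph{The commitment payoff.}
Let $\lambda=1$, and assign $\delta_{b_1}$ to every basic message, so that each pays at most $\rho$.

In design (A), assign $\xi_\theta$ to $m_\theta$ for $\theta\in R$, and $3\eps\delta_{b_1}+(1-3\eps)\delta_{\beta(\theta)}$ for $\theta\in T$. For each $\theta\in R\cup T$, the message $m_\theta$ pays at least $\eps$ and is optimal. Types in $Q$ send basic messages. By Lemma \ref{sort}(ii), $C\ge D-3\eps W>c$.

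In design (B), assign $\delta_a$ to the special message. It pays at least $1/2-2\eps>\rho$ to the types in $B_0$, so $C\ge c_0\ge c$.

Now let $\lambda=K$. Only active pairs can yield more than $v$. In design (A), by \eqref{basic} and \eqref{special}, an active pair yields
\[
\E\bigl[\alpha\one_R\,u(a,\theta)+(1-\alpha\one_R)\,u(b_1,\theta)\bigr]+o(1).
\]
Since $\alpha\one_R$ is a convex combination of indicators of upper sets, this is at most $c_0+o(1)<c$. In design (B), $\ell_m\ge(1-\chi_{b_1})/2$, so an active pair yields $N(b_1)+o(1)<c$. In both designs $C<c$.

\subsubsection*{Case 2: $v=N(b_1)$, and some prior-optimal action $e$ has $u(e,\cdot)\ne u(a,\cdot)$}

Here $v=N$. Redefine $g=u(e,\cdot)-u(a,\cdot)$, and choose the $\eta_\theta$ for this $g$. Let $\theta_0$ have the smallest $\eta_\theta$, and redefine $R=\Theta\setminus\{\theta_0\}$. Since $\E g\ge0$, $g\ne0$ and $\theta_0$ minimizes $g$, we have $\E[g\one_R]>0$. So \eqref{cheb} holds with $\bar g=\E[g\,|\,R]>0$.

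For $\lambda\in[\eps/2,K]$, a message $m^0$ pays every type $\chi_a+\lambda(1-\chi_e)$. There is also a special message $m_{\theta'}$ for each $\theta'\in R$. It pays $\eta_\theta-(1+\lambda)(1-\chi_a)$ to each $\theta\in R$, and $-1$ to $\theta_0$.

A pair in which only $m^0$ is sent yields at most $N$. In an active pair, $\alpha_{\theta_0}=0$, $\alpha$ is increasing on $R$, and the special messages that are sent share a value $\tau$ of $\pi_m(\chi_a)$. With $\tau^0=\pi_{m^0}(\chi_a)$, a type who sends one of them has $\eta_\theta-(1-\tau)\ge\tau^0$. So $\tau-\tau^0\ge\eps$.

Let $G_\theta(b)=\chi_a(b)(u(e,\theta)-u(b,\theta))$, which is within $\omega$ of $\chi_a(b)g(\theta)$. Then
\[
x_\theta(G_\theta)\ge\pi_{m^0}(G_\theta)+\alpha_\theta\bigl[(\tau-\tau^0)g(\theta)-2\omega\bigr].
\]
The first term on the right has nonnegative expectation because $e$ is prior-optimal. By \eqref{cheb}, $\E\,x_\theta(G_\theta)\ge(\eps\bar g-2\omega)\,\E\alpha>0$ for large $K$. This violates \eqref{ob}. So no active pair is obedient, and $V=N$.

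At $\lambda=\eps/2$, assign $\delta_{\beta(\theta_0)}$ to $m^0$ and $\xi_\theta$ to $m_\theta$. Then $m^0$ pays at most $\eps/2$. Each $\theta\in R$ obtains the same payoff, at least $\eps/2$, from all special messages. Letting him send $m_\theta$ gives $C\ge D-3\eps W>c$.

At $\lambda=K$, an active pair has $\pi_{m^0}(1-\chi_e)\le1/K$ and $1-\tau\le1/K$. Its payoff is $N-\E[\alpha g]+o(1)\le N+o(1)$, so $C<c$.

\subsubsection*{Case 3: $v=N(b_1)$, and every prior-optimal action has the same payoffs as $a$}

Again $v=N$. We return to the objects of Lemma \ref{sort}. Since $b_1$ is prior-optimal, $h=0$, and so $T=\emptyset$. Since $g\neq0$, the action $b_0$ is not prior-optimal, so $\E g<0$. By Lemma \ref{sort}(ii), $g\le0$ on $Q$.

For $\lambda\in[1,K]$, type $\theta$'s payoffs are
\[
\begin{array}{ll}
K(1-\chi_{b_0})&\text{from a message }m^0,\\[2pt]
\frac{\eps}{2}\eta_\theta\one_R(\theta)-K(1-\chi_{b_1})&\text{from a message }m^1,\\[2pt]
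\eta_\theta-\lambda(1-\chi_a)\text{ if }\theta\in R,\ \ -1\text{ if }\theta\in Q,&\text{from each special message }m_{\theta'},\ \theta'\in R.
\end{array}
\]

A pair in which only $m^0$ is sent yields at most $N$. Take any other incentive compatible pair. Let $z_\theta=\sigma(m^0|\theta)$, and define $\alpha$ and $\tau$ as in Case 1. On $R$, the three payoffs have slopes $0<\eps/2<1$ in $\eta_\theta$, so $\alpha$ and $1-z$ are increasing. The message $m^0$ pays at least $0$ and the others pay at most $1-\eps$. Hence $\pi_{m^0}(1-\chi_{b_0})\le1/K$ and $\tau\ge\eps$, and $\pi_{m^1}(1-\chi_{b_1})\le1/K$ if $m^1$ is sent. There are two possibilities.

\emph{Some type in $Q$ sends $m^1$.} His incentive constraint forces $\pi_{m^0}=\delta_{b_0}$ and $\pi_{m^1}=\delta_{b_1}$. Types in $R$ then strictly prefer $m^1$ to $m^0$, so $z=0$ on $R$ and $\E[zg]\le0$. The left side of \eqref{ob}, with $(e,e')=(a,b_0)$, is at least $(\eps\bar g-\omega)\E\alpha$. So obedience forces $\alpha=0$, and the payoff is then $N+\E[zg]\le N$.

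\emph{No type in $Q$ sends $m^1$.} Then $z=1$ on $Q$, and \eqref{cheb} gives
\[
\E[zg]=\E g-\E[(1-z)g\one_R]\le\E g<0.
\]
The left side of \eqref{ob}, with $(e,e')=(a,b_0)$, is at least $\eps\bar g\,\E\alpha-o(1)$. So obedience forces $\alpha=o(1)$, and the payoff would be $N+\E[zg]+o(1)<N$.

Thus $V=N$.

At $\lambda=1$, assign $\delta_{b_0}$ to $m^0$, $\delta_{b_1}$ to $m^1$, and $\xi_\theta$ to $m_\theta$. It is optimal for each $\theta\in R$ to send $m_\theta$, which pays at least $\eps$, and for types in $Q$ to send $m^1$. So $C\ge D-3\eps W>c$.

At $\lambda=K$ we have $1-\tau\le1/K$. Every incentive compatible pair in which some message other than $m^0$ is sent then yields $N+\E[zg]+o(1)$, and $\E[zg]\le0$ under both possibilities above. So $C<c$. \hfill$\blacksquare$

\subsection{Proposition \ref{ratio} Proof}\label{ratioproof}

\begin{proof}
Let $u\ge0$. Bounding a maximum by a sum gives $D\le(|A|-1)N$, so $C\le(|A|-1)V$ by Proposition \ref{threshold}. Each state contributes at most $N$ to the payoff of a pair, and so does each message. Hence $C\le\min\{|\Theta|,|M|\}N$. Thus $C\le rV$. If also $u\le1$, then $C-V\le(1-1/r)C\le1-1/r$.

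For sharpness, take the game of Section \ref{name}. To reach the given $|A|$ and $|\Theta|$, add copies of the prize action and split states into payoff-identical copies. Any messages beyond the first $r$ are assigned the same lottery as message $1$.

After message $i\le r$, let the receiver award the prize with probability $2(r^2-i^2)/L$ and otherwise name $i$. As $L\to\infty$, the sender's payoff from message $i$ in state $j$ tends to
\[
2r^2+2j^2-2(i-j)^2-\one\{i=j\},
\]
which is uniquely maximized at $i=j$. So truth-telling is incentive compatible for large $L$, and $C\to1$.

An obedient pair never recommends a prize action, since naming a most likely state yields at least $1/r$. Let $x_j(i)$ be the probability of action $i$ conditional on state $j$, averaged over its copies, and let $\bar x_j=\sum_i i\,x_j(i)$. Incentive compatibility gives, for all $j$ and $k$,
\[
x_j(j)-x_k(j)\le4j(\bar x_j-\bar x_k).
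\]
Multiply by $k$ and sum over $j$ and $k$. The right side sums to zero. The left side sums to $\bigl(\sum_k k\bigr)\bigl(\sum_jx_j(j)-1\bigr)$. Therefore $\sum_jx_j(j)\le1$, and $V=1/r$.
\end{proof}

\subsection{Proposition \ref{learn} Proof}\label{learnproof}

\begin{proof}
The set of incentive compatible pairs does not depend on the prior, and the payoff of each pair is linear in the prior. So $C$ is convex, as in \citet{whit}. The function $D$ is also a maximum of linear functions. By Proposition \ref{threshold}, $\max\{V,D\}=\max\{C,D\}$, which is convex. By Proposition \ref{ratio},
\[
(n-1)\,\E\,V(\mu_y)\ge\E\,C(\mu_y)\ge C(\mu)\ge V(\mu).
\]

For $n=2$, an uninformative signal shows sharpness. For $n\ge3$, let $r=n-1$, and fix small $\delta,\eps>0$. A state is a pair $(j,y)\in\{1,\dots,r\}^2$. The coordinate $y$ is uniform. Given $y$, the coordinate $j$ equals $y$ with probability $\delta$ and is drawn uniformly otherwise. Action $i\in\{1,\dots,r\}$ gives the receiver $\one\{i=j\}$, and a further action $a$ gives her $1/r$. The sender earns $1$ from $a$ and $0$ from the other actions. He may stay silent for free or send a message in $\{1,\dots,r\}$, at a cost of $\eps/2$ if $j=y$ and $\eps$ otherwise.

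At the prior, assign $\delta_1$ to silence and $(1-\eps)\delta_i+\eps\delta_a$ to message $i$, and let type $(j,y)$ send $j$. This is incentive compatible. It is obedient because $j$ is uniform conditional on the recommendation $a$. So $V(\mu)\ge1-\eps$.

Now reveal $y$ publicly, and take an incentive compatible pair in which some type speaks. All spoken messages give the same probability of $a$, strictly more than silence does. If any other type speaks, type $(y,y)$ speaks for sure. So he obtains $a$ with positive probability, and with at least as high a probability as any other type. Conditional on the recommendation $a$, the event $j=y$ has probability at least $\delta+(1-\delta)/r>1/r$, and the receiver disobeys. Hence $V(\mu_y)=\delta+(1-\delta)/r$ for every $y$. Let $\delta,\eps\to0$.
\end{proof}

\end{document}
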